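\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Macaev theorem in semifinite von Neumann algebras]{Invariant subspaces of perturbed self-adjoint operators in semifinite von Neumann algebras: Macaev theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
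\subjclass[2020]{Primary: 47A15, 47C15; Secondary: 46L10, 47A55, 47L20}
\keywords{Invariant projections, hyperinvariant subspaces, the Macaev ideal, Brown measure, semifinite von Neumann algebras}

\begin{abstract}
We determine which ideal perturbations of a self-adjoint operator in a type $\mathrm{II}_\infty$ factor must have invariant projections. Let $H$ be a self-adjoint element of a countably decomposable semifinite von Neumann algebra $\M$. If the singular numbers of $K\in\M$ satisfy $\int_1^\infty\mu_t(K)\,dt/t<\infty$, then $H+K$ has a nest of hyperinvariant subspaces that splits its essential spectrum at every real number. In every type $\mathrm{II}_\infty$ factor with separable predual this condition is exact. If the spectrum and the essential spectrum of $H$ are the same interval, and $\phi$ is a positive non-increasing function with $\int_1^\infty\phi(t)\,dt/t=\infty$, then there is a $K$ with $\mu_t(K)\le\phi(t)$ such that $H+K$ has no nontrivial invariant projection in $\M$.
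\end{abstract}
\maketitle

\section{Introduction}

This paper belongs to the perturbation theory of self-adjoint operators in semifinite von Neumann algebras, as developed in \cite{LSS} and \cite{LSSW}. We study what is left of the spectral projections when the perturbation is not self-adjoint.

Let $\Hi_0$ be a separable infinite dimensional complex Hilbert space and let $H\in\B(\Hi_0)$ be self-adjoint. For self-adjoint perturbations the critical ideal is the trace class. The Kato-Rosenblum theorem says that it preserves the absolutely continuous part of $H$, while Kuroda \cite{Kuroda} showed that $H$ can be diagonalized modulo any norm ideal whose norm is not equivalent to the trace norm. For non-self-adjoint perturbations the first question is whether $H+K$ has an invariant subspace at all. After work of Liv\v sic and Sahnovi\v c, Macaev \cite{Macaev} proved that it does when the singular numbers of $K$ satisfy $\sum_n s_n(K)/n<\infty$ (see also \cite{GK,LM}). For arbitrary compact $K$, Simoni\v c \cite{Simonic} obtained a real-linear invariant subspace, and we know of no answer over the complex field.

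Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Kuroda's theorem was carried over to this setting by Li, Shen and Shi \cite{LSS}, and the Kato-Rosenblum theorem by Li, Shen, Shi and Wang \cite{LSSW}. A projection $P\in\M$ is \emph{invariant} for $T\in\M$ if $TP=PTP$. The projection onto any hyperinvariant subspace of $T$ is of this kind. When $\tau$ is finite, Haagerup and Schultz \cite{HS} constructed hyperinvariant subspaces that split the Brown measure. Operators without nontrivial invariant projections were found recently, first in the hyperfinite type $\mathrm{II}_1$ factor \cite{OpenAI}, then in $\B(\Hi_0)$ \cite{Claude}, and then in further factors of types II and III \cite{Chan,Rel}.

Our aim is to locate the boundary between these two behaviors for perturbations of self-adjoint operators. The classical proofs of Macaev's theorem do not apply. They use the fact that a non-real spectral point of $H+K$ is an eigenvalue, which fails in type II even if $K$ is supported on a projection of finite trace. The Haagerup-Schultz theorem does not apply either, since $\tau(I)=\infty$.

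Write $\mu_t(K)$ for the generalized singular numbers of $K$, $\K(\M,\tau)$ for the ideal of compact operators relative to $\tau$, and $\sigma_e$ for the spectrum modulo this ideal. The \emph{Macaev ideal} is
\[
\K_\omega(\M,\tau)=\Big\{K\in\M:\ \int_1^\infty\mu_t(K)\frac{dt}{t}<\infty\Big\}.
\]
It contains $\M\cap L^p(\M,\tau)$ for every $p<\infty$. To each $T\in\M$ we attach an increasing family of projections $P(T,\lambda)$, $\lambda\in\mathbb R$, onto hyperinvariant subspaces of $T$ (Definition \ref{def:P}). Our analogue of Macaev's theorem says that, modulo compact operators, they behave like the spectral resolution of $H$.

\vspace{0.2cm}
\textsc{Theorem} \ref{thm:macaev}. \emph{Let $\M$ be countably decomposable, let $H\in\M$ be self-adjoint, let $T=H+K$ and let $\lambda\in\mathbb R$. Suppose that $K\in\K_\omega(\M,\tau)$, or that $K\in\K(\M,\tau)$ and $\lambda\notin\sigma_e(H)$. Then for every $\delta>0$ the operators
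\[
P(T,\lambda)\chi_{[\lambda+\delta,\infty)}(H)\quad\text{and}\quad (I-P(T,\lambda))\chi_{(-\infty,\lambda-\delta]}(H)
\]
are in $\K(\M,\tau)$. In particular, $T$ has a nontrivial hyperinvariant subspace if $\sigma_e(H)$ has points on both sides of $\lambda$.}
\vspace{0.2cm}

Under any slower rate of decay, a perturbation can remove every invariant projection.

\vspace{0.2cm}
\textsc{Theorem} \ref{thm:converse}. \emph{Let $\M$ be a type $\mathrm{II}_\infty$ factor with separable predual and let $H\in\M$ be self-adjoint with $\sigma(H)=\sigma_e(H)=[a,b]$, $a<b$. Let $\phi:[0,\infty)\to(0,\infty)$ be non-increasing with $\int_1^\infty\phi(t)\,dt/t=\infty$. Then there is a $K\in\M$ with $\mu_t(K)\le\phi(t)$ for all $t$ such that $H+K$ has no nontrivial invariant projection in $\M$.}
\vspace{0.2cm}

Together they solve the invariant subspace problem, relative to $\M$, for perturbations of self-adjoint operators by an arbitrary ideal.

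\vspace{0.2cm}
\textsc{Theorem} \ref{thm:main}. \emph{Let $\M$ be a type $\mathrm{II}_\infty$ factor with separable predual, let $H\in\M$ be a non-scalar self-adjoint operator with $\sigma(H)=\sigma_e(H)$, and let $\mathcal J$ be a proper two-sided ideal of $\M$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $K\in\mathcal J$, $H+K$ has a nontrivial hyperinvariant subspace.
\item[(ii)] For every $K\in\mathcal J$, $H+K$ has a nontrivial invariant projection in $\M$.
\item[(iii)] $\mathcal J\subseteq\K_\omega(\M,\tau)$, or $\sigma(H)$ is disconnected.
\end{enumerate}}
\vspace{0.2cm}

The proof of Theorem \ref{thm:converse} halves finite projections repeatedly, so it does not decide the problem in $\B(\Hi_0)$. The two settings do differ. Guo, Jiang, Wang and Zhu \cite{GJWZ} proved that trace class perturbations of subnormal operators on $\Hi_0$ have invariant subspaces. In Example \ref{ex:normal} we find a normal operator in $\M$, with essential spectrum $[-1,1]$, that has a perturbation by $\M\cap L^1(\M,\tau)$ without nontrivial invariant projections.

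The paper is arranged as follows. Section 2 contains notation and quoted results. In section 3 we define $P(T,\lambda)$ by approximating sequences, following \cite{DH,HS}, and prove a finite codimension theorem that takes the place of the Riesz decomposition. Its proof uses growth of volumes, as in multiplicative ergodic theory \cite{Ruelle}. The closest earlier result is in \cite{BHL}, where the logarithm of the modulus of the operator is assumed to be square integrable. Section 4 proves Theorem \ref{thm:macaev}; the use there of perturbation determinants and of the $\log\log$ theorem goes back to \cite{Macaev,LM}. Section 5 constructs operators without invariant projections. It adapts the coupled-block construction of \cite{Claude}, as presented in \cite{Badea}, so that prescribed nilpotent matrices can be inserted and the old block is doubled inside its own support. Section 6 proves Theorems \ref{thm:converse} and \ref{thm:main}.

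\section{Preliminaries and Notation}

In sections 2 and 3, $\M$ is any von Neumann algebra with a faithful normal semifinite trace $\tau$. A projection is called \emph{finite} if its trace is finite.

\subsection{Singular numbers}

The range projection of $X\in\M$ is $R(X)$, and the \emph{rank} of $X$ is $\tau(R(X))$. The norm closure of the operators of finite rank is $\K(\M,\tau)$; its elements are called \emph{compact}. Put
\[
n_X(y)=\tau(\chi_{(y,\infty)}(|X|)),\qquad \mu_t(X)=\inf\{y\ge0: n_X(y)\le t\}.
\]
We use the basic properties of $\mu_t$ from \cite{FK}, such as the minimax principle and $\mu_{s+t}(X+Y)\le\mu_s(X)+\mu_t(Y)$. By Fubini's theorem,
\begin{equation}\label{eq:loglog}
\int_1^\infty\mu_t(X)\frac{dt}t=\int_0^\infty\log^+n_X(y)\,dy .
\end{equation}
A \emph{gauge} is a non-increasing function $\psi:[0,\infty)\to(0,\infty)$. We write $\mu(X)\le\psi$ if $\mu_t(X)\le\psi(t)$ for all $t$.

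\begin{lemma}\label{lem:sum}
Let $\psi$ be a gauge. If $K_j$ has rank at most $r_j<\infty$ and $\|K_j\|\le2^{-j}\psi(r_1+\dots+r_j)$ for $j\ge1$, then $K=\sum_jK_j$ is compact and $\mu(K)\le\psi$.
\end{lemma}

\begin{proof}
The terms with $r_1+\dots+r_j\le t$ add up to an operator of rank at most $t$. The sum of the other terms has norm at most $\psi(t)$.
\end{proof}

For a self-adjoint $A$ and a projection $P$, let
\[
d(A,P)=\tau(\chi_{(0,\infty)}(PAP)).
\]

\begin{lemma}\label{lem:d}
We have $d(A,P)=\min\{\tau(P-Q):Q\le P,\ QAQ\le0\}$. Moreover,
\begin{enumerate}
\item[(i)] $d(A,P')\le d(A,P)\le d(A,P')+\tau(P-P')$ if $P'\le P$;
\item[(ii)] $d(A+B,P)\le d(A,P)+d(B,P)$;
\item[(iii)] $d(A,P)$ is the supremum of $d(A,F)$ over finite projections $F\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q\le P$ and $QAQ\le0$, then $Q\wedge\chi_{(0,\infty)}(PAP)=0$, so $d(A,P)\le\tau(P-Q)$. Equality holds for $Q=P-\chi_{(0,\infty)}(PAP)$. Now (i) and (ii) follow by intersecting projections. For (iii), note that $d(A,F)=\tau(F)$ when $F\le\chi_{(0,\infty)}(PAP)$.
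\end{proof}

\subsection{Volumes and Brown measure}

For $X\in\M$ and a finite projection $Q$, define
\[
V(X,Q)=\int_0^{\tau(Q)}\log\mu_t(XQ)\,dt,\qquad \Lambda(X)=\tau(\log^+|X|).
\]
Thus $V(X,Q)$ is the trace of the logarithm of $|XQ|$, taken in $Q\M Q$. On $Q\M Q$, the function $V(\cdot,Q)$ is the logarithm of the unnormalized Fuglede-Kadison determinant. It is additive on products, it is unchanged by adjoints, and on a triangular $2\times2$ operator matrix it is the sum of its values on the diagonal entries (see \cite{Brown}).

\begin{lemma}\label{lem:V}
Let $X,Y\in\M$ be invertible, $S\in\M$, and $P$ a projection.
\begin{enumerate}
\item[(i)] $V(XY,Q)=V(X,R(YQ))+V(Y,Q)$ for every finite projection $Q$.
\item[(ii)] $\Lambda(XP)=\sup\{V(X,Q):Q\le P\text{ finite}\}$.
\item[(iii)] $\Lambda(XY)\le\Lambda(X)+\Lambda(Y)$ and $\Lambda(e^S)\le\tau((\re S)_+)$.
\item[(iv)] If $F$ is a finite projection, $FX=FXF$, and $FXF$ is invertible in $F\M F$, then $\Lambda(X(I-F))+V(FX,F)\le\Lambda(X)$.
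\end{enumerate}
\end{lemma}

\begin{proof}
Polar decomposition reduces (i) to additivity on products. In (ii), one inequality follows from $\mu_t(XQ)\le\mu_t(XP)$. For the other, take $Q=\chi_{(1+\epsilon,\infty)}(|XP|)$, or large finite subprojections of it if it is not finite.

The first part of (iii) follows from (i) and (ii). By (i), we have $V(e^S,Q)=\sum_{k=0}^{m-1}V(e^{S/m},Q_k)$, where $Q_k=R(e^{kS/m}Q)$ has the same trace as $Q$. Each term equals $m^{-1}\tau(Q_k\re S)+O(m^{-2})$. Letting $m\to\infty$ gives $V(e^S,Q)\le\tau((\re S)_+)$.

For (iv), let $Q\le I-F$ be finite and let $XQ=W|XQ|$ be the polar decomposition. Then $WW^*\le I-F$, so $W^*+F$ is a contraction. The operator $(W^*+F)X(Q+F)$ is triangular, with diagonal entries $|XQ|$ and $FXF$. Hence $V(X,Q+F)\ge V(X,Q)+V(FX,F)$. Now apply (ii).
\end{proof}

Let $E$ be a finite projection. Brown \cite{Brown} proved that $z\mapsto V(Y(z),E)$ is subharmonic, possibly identically $-\infty$, whenever $Y(z)$ is a holomorphic function with values in $E\M E$. The \emph{Brown measure} of $X\in E\M E$ is the Riesz measure of $z\mapsto V(X-z,E)$. This function is therefore harmonic off the support of the Brown measure. We quote two further results.

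\begin{theorem}[Haagerup-Schultz \cite{HS}]\label{thm:HS}
Let $E$ be finite, $X\in E\M E$ and $\nu\in\mathbb R$. There is a projection $P\le E$, invariant for $X$, such that the Brown measure of $PXP$ in $P\M P$ is supported in $\{\re z\le\nu\}$, and that of $(E-P)X(E-P)$ in its corner is supported in $\{\re z\ge\nu\}$.
\end{theorem}

In \cite{HS} the algebra is a type $\mathrm{II}_1$ factor, and $P$ belongs to $W^*(X)$. The version above follows by embedding $W^*(X)$ in such a factor.

\begin{theorem}[Levinson, Sj\"oberg, Domar \cite{Domar}]\label{thm:domar}
Let $f:(0,c)\to(0,\infty)$ be non-increasing with $\int_0^c\log^+f<\infty$. The subharmonic functions $w$ on a rectangle $\{a<\re z<b,\ |\im z|<c\}$ that satisfy $w(z)\le f(|\im z|)$ for non-real $z$ are uniformly bounded above on each compact subset.
\end{theorem}

\subsection{Ultrapowers}\label{sec:ultra}

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. There are a von Neumann algebra $\widetilde\M$ with a faithful normal semifinite trace $\tilde\tau$ and a unital $*$-homomorphism $\pi:\ell^\infty(\M)\to\widetilde\M$ such that
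\begin{equation}\label{eq:ultra}
\tilde\tau(\pi((X_n)))=\lim_{\mathcal U}\tau(X_n)\qquad\text{whenever }\sup_n\tau(R(X_n))<\infty .
\end{equation}
Indeed, the sequences of bounded rank form a $*$-ideal of $\ell^\infty(\M)$. With the inner product $\lim_{\mathcal U}\tau(Y_n^*X_n)$, and modulo null vectors, it is a Hilbert algebra. Let $\widetilde\M$ be its left von Neumann algebra with the natural trace \cite[Part I, Chapters 5 and 6]{Dixmier}, and let $\pi$ be left multiplication.

We identify $X\in\M$ with a constant sequence. On operators of finite rank, $\pi$ defines an isometry $J:L^2(\M,\tau)\to L^2(\widetilde\M,\tilde\tau)$. If $F$ is finite, then $\pi$ preserves the trace on $F\M F$, so it is normal there. Continuous functional calculus and \eqref{eq:ultra} give, for invertible $X$,
\begin{equation}\label{eq:ultraV}
\begin{aligned}
V(\pi(X),\pi((Q_n)))&=\lim_{\mathcal U}V(X,Q_n)&&\text{if }\sup_n\tau(Q_n)<\infty,\\
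\Lambda(\pi(X))&=\Lambda(X)&&\text{if }\Lambda(X)<\infty .
\end{aligned}
\end{equation}
For the second formula, apply \eqref{eq:ultra} to $(\log|X|-\epsilon)_+$ and let $\epsilon\to0$.

\section{Subspaces of Slow Growth in Semifinite von Neumann Algebras}

\subsection{The projections $P(S,\lambda)$}

\begin{definition}\label{def:P}
Let $S$ be a bounded operator on a Hilbert space $\Hi$ and let $\lambda\in\mathbb R$. We denote by $\Hi(S,\lambda)$ the set of $\xi\in\Hi$ for which there are vectors $\xi_n\to\xi$ with $e^{n(S-\lambda)}\xi_n\to0$. The projection onto $\Hi(S,\lambda)$ is $P(S,\lambda)$.
\end{definition}

This set is a closed subspace. It consists of the vectors at which the seminorms $\inf_\eta(\|\xi-\eta\|+\|e^{n(S-\lambda)}\eta\|)$ tend to zero, and these seminorms are bounded by $\|\xi\|$. Clearly $P(S,\lambda)$ increases with $\lambda$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
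\item[(i)] If $X$ is bounded and $XS=S'X$, then $X\Hi(S,\lambda)\subseteq\Hi(S',\lambda)$. Hence $\Hi(S,\lambda)$ is hyperinvariant and $P(S,\lambda)\in W^*(S)$.
\item[(ii)] $\rho(P(S,\lambda))=P(\rho(S),\lambda)$ for every unital normal representation $\rho$ of $W^*(S)$.
\item[(iii)] $P(S,\lambda)$ is orthogonal to $P(-S^*,-\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate. By (i), the projection $P(S\oplus\rho(S),\lambda)=P(S,\lambda)\oplus P(\rho(S),\lambda)$ has the form $X\oplus\rho(X)$, which gives (ii). For (iii), pass to the limit in $\langle\xi_n,\eta_n\rangle=\langle e^{n(S-\lambda)}\xi_n,e^{-n(S^*-\lambda)}\eta_n\rangle$.
\end{proof}

The next lemma brings these subspaces back from an ultrapower to $\M$.

\begin{lemma}\label{lem:descent}
Let $(S_n)$ be a bounded sequence in $\M$ that converges to $S$ in the strong$^*$ topology, and put $\widetilde S=\pi((S_n))$. If a finite projection $G\in\M$ is orthogonal to $P(S,\lambda)$, then $\pi(G)$ is orthogonal to $P(\widetilde S,\lambda)$.
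\end{lemma}

\begin{proof}
By Lemma \ref{lem:P} (ii), we may let both algebras act on their $L^2$-spaces. For $Y$ of finite rank, $\|(S_n-S)Y\|_2\to0$ and $\|(S_n^*-S^*)Y\|_2\to0$. Thus $\widetilde S^*J=JS^*$, that is, $J^*\widetilde S=SJ^*$. So $J^*$ maps $\Hi(\widetilde S,\lambda)$ into $P(S,\lambda)L^2(\M,\tau)$, which is orthogonal to the vector $G$. Hence the vector $JG=\pi(G)$ is orthogonal to $P(\widetilde S,\lambda)L^2(\widetilde\M,\tilde\tau)$.
\end{proof}

\subsection{Finite codimension}

\begin{theorem}\label{thm:codim}
Let $S\in\M$ and $\nu\in\mathbb R$, and suppose that $\beta=\tau((\re S-\nu)_+)$ is finite. Then
\[
\tau(I-P(S,\lambda))\le\frac{\beta}{\lambda-\nu}\qquad\text{for all }\lambda>\nu .
\]
\end{theorem}

\begin{proof}
We may assume that $\nu=0$. Put $L_n=\frac1n\log|e^{nS}|$ and, for $a\ge0$,
\[
h_n(a)=\tau((L_n-a)_+)=\tfrac1n\Lambda(e^{n(S-a)}).
\]
By Lemma \ref{lem:V} (iii), $h_n(a)\le\beta$ and $nh_n(a)$ is subadditive in $n$. So $h_n$ converges pointwise to a convex function $h$. Fix $a\in(0,\lambda)$ at which $h$ is differentiable. For small $\epsilon>0$,
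\[
\tau(\chi_{(a-\epsilon,a]}(L_n))\le\frac{h_n(a-2\epsilon)-h_n(a-\epsilon)}{\epsilon}-\frac{h_n(a)-h_n(a+\epsilon)}{\epsilon},
\]
and therefore
\begin{equation}\label{eq:noatom}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\tau(\chi_{(a-\epsilon,a]}(L_n))=0 .
\end{equation}
Let $C=e^{S-a}$ and $F_n=\chi_{(a,\infty)}(L_n)=\chi_{(1,\infty)}(|C^n|)$. Then $\tau(F_n)\le\beta/a$. Since $\Lambda(C^n)/n\to h(a)$, we can choose the ultrafilter so that
\begin{equation}\label{eq:choice}
\lim_{\mathcal U}\big(\Lambda(C^n)-\Lambda(C^{n-1})\big)\ge h(a).
\end{equation}
Put $\widetilde C=\pi(C)$ and $F=\pi((F_n))$, so that $\tilde\tau(F)\le\beta/a$.

We first show that $I-F$ is invariant for $\widetilde C^{\pm1}$. Let $F_n^\epsilon=\chi_{(a-\epsilon,\infty)}(L_n)$. Then
\[
\|F_nC^{\pm1}(I-F_n^\epsilon)\|\le\|C^{n}C^{\pm1}(I-F_n^\epsilon)\|\le\|C^{\pm1}\|e^{-\epsilon n}.
\]
Thus $F\widetilde C^{\pm1}(I-\pi((F_n^\epsilon)))=0$. By \eqref{eq:noatom}, $\pi((F_n^\epsilon))$ decreases to $F$ as $\epsilon\to0$. So $F\widetilde C^{\pm1}(I-F)=0$.

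Next we show that $F$ accounts for all the growth of volume. Let $C^n=U_n|C^n|$ be the polar decomposition and let $F_n'=U_nF_nU_n^*$. Then $R(C^{*n}F_n')=F_n$ and $V(C^{*n},F_n')=\Lambda(C^n)$. By Lemma \ref{lem:V} (i) and (ii),
\[
\Lambda(C^{n-1})\ge V\big((C^*)^{-1}C^{*n},F_n'\big)=V((C^*)^{-1},F_n)+\Lambda(C^n).
\]
From \eqref{eq:ultraV} and \eqref{eq:choice} we get $V((\widetilde C^*)^{-1},F)\le-h(a)$. Now $(\widetilde C^*)^{-1}F$ is the inverse of $(F\widetilde CF)^*$ in $F\widetilde\M F$, and $F\widetilde C^n=(F\widetilde CF)^n$. Hence $V(F\widetilde C^n,F)\ge nh(a)$. Lemma \ref{lem:V} (iv) and \eqref{eq:ultraV} give
\[
\Lambda(\widetilde C^n(I-F))\le\Lambda(C^n)-nh(a)=o(n).
\]

Take $0<\epsilon<\lambda-a$ and $Q_n=\chi_{[0,e^{\epsilon n}]}(|\widetilde C^n(I-F)|)$. The last estimate shows that $\tilde\tau(I-Q_n)\to0$, so $Q_n\to I$ strongly. Also $Q_n$ commutes with $F$. If $F\xi=0$, then $Q_n\xi\to\xi$ and $\|\widetilde C^nQ_n\xi\|\le e^{\epsilon n}\|\xi\|$. Therefore $I-F\le P(\pi(S),\lambda)$.

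By Lemma \ref{lem:descent}, every finite projection $G\le I-P(S,\lambda)$ satisfies $\pi(G)\le F$, and so $\tau(G)\le\beta/a$. Since $a$ can be taken arbitrarily close to $\lambda$, the result follows.
\end{proof}

\section{Macaev Theorem in Semifinite von Neumann Algebras}

In this section $\M$ is countably decomposable, $\tau$ is a faithful normal semifinite trace on $\M$, and $T=H+K$ with $H\in\M$ self-adjoint and $K$ compact.

\subsection{A uniform estimate in finite corners}

The point of the next result is that the constant does not depend on $\tau(E)$.

\begin{proposition}\label{prop:uniform}
Let $\nu\in\mathbb R$ and $\delta>0$. Suppose that
\[
\text{\rm(a)}\ K\in\K_\omega(\M,\tau),\qquad\text{or}\qquad\text{\rm(b)}\ \nu\notin\sigma(H).
\]
There is a constant $c$ with the following property. Let $E$ be a finite projection, which in case {\rm(b)} commutes with $\chi_{(-\infty,\nu)}(H)$. Let $P\le E$ be invariant for $ETE$, and assume that the Brown measure of $PTP$ in $P\M P$ is supported in $\{\re z\le\nu\}$. Then $d(H-\nu-\delta,P)\le c$.
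\end{proposition}

\begin{proof}
We may assume that $\nu=0$, that $\|H\|,\|K\|,\delta\le1$, and that $\tau(P)>1$. After tensoring with $L^\infty[0,1]$, we may also assume that $\M$ has no minimal projections. Put $S=PTP$. For $\re z>0$ define
\[
w(z)=-\inf\{V(S-z,Q):Q\le P,\ \tau(Q)=1\}.
\]
By the minimax principle, the infimum is the integral of $\log\mu_t((S-z)P)$ over $[\tau(P)-1,\tau(P)]$. So
\[
w(z)=\int_0^{\tau(P)-1}\log\mu_t((S-z)P)\,dt-V(S-z,P).
\]
The last term is harmonic for $\re z>0$. The integral is upper semicontinuous in $z$. It is the supremum of the subharmonic functions $V(QW(S-z)Q,Q)$, where $W$ is a contraction and $Q\le P$ has trace $\tau(P)-1$. Hence $w$ is subharmonic.

Let $0<y\le1$, $K''=K\chi_{(y,\infty)}(|K|)$ and $T'=E(T-K'')E$. We work in $E\M E$. On the set
\[
\Omega_y=\{z:\operatorname{dist}(z,\sigma(EHE))>2y\}
\]
we have $\|(T'-z)^{-1}\|\le1/y$ and
\[
ETE-z=(T'-z)(E+G(z)),\qquad G(z)=(T'-z)^{-1}EK''E .
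\]
The operator $G(z)$ has rank at most $n_K(y)$ and norm at most $1/y$. Thus
\[
\Lambda(E+G(z))\le M_y:=n_K(y)\log(1+1/y),
\]
and $v_y(z)=M_y-V(E+G(z),E)$ is a non-negative superharmonic function on $\Omega_y$. If $|z|\ge4$, then $\|G(z)\|\le1/2$, so $V(E+G(z),E)\ge-n_K(y)\log2$. Hence
\begin{equation}\label{eq:far}
v_y(z)\le2M_y\qquad\text{for }|z|\ge4 .
\end{equation}
If $Q\le P$ and $\tau(Q)=1$, then $(S-z)Q=(ETE-z)Q$, and so
\[
\begin{aligned}
V(S-z,Q)&\ge\log y+V(E+G(z),Q)\\
&\ge\log y+V(E+G(z),E)-\Lambda(E+G(z)).
\end{aligned}
\]
It follows that
\begin{equation}\label{eq:wv}
w(z)\le\log(1/y)+v_y(z)\qquad\text{for }z\in\Omega_y,\ \re z>0 .
\end{equation}

We claim that $w\le c_1$ on $[\delta,1]$, with $c_1$ independent of $E$ and $P$.

In case (a), let $z=x\pm4yi$ with $x>\delta/2$. The disc of radius $\delta y/2$ about $z$ lies in the right half-plane. It also lies in the disc of radius $4-2y$ about $x\pm4i$, which is contained in $\Omega_y$. By \eqref{eq:far} and superharmonicity, the integral of $v_y$ over the larger disc is at most $32\pi M_y$. Averaging \eqref{eq:wv} over the smaller disc, we obtain
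\[
w(x\pm4yi)\le\log(1/y)+128\,\delta^{-2}y^{-2}M_y\le129\,\delta^{-2}y^{-3}(1+n_K(y)).
\]
By \eqref{eq:loglog}, the logarithm of the right side is integrable on $(0,1)$. The claim follows from Theorem \ref{thm:domar}.

In case (b), decrease $\delta$ so that $\sigma(H)$ misses $(-4\delta,4\delta)$, and take $y=\delta$. By the assumption on $E$, $\sigma(EHE)$ misses the same interval. So $\Omega_y$ contains the strip $|\re z|<2\delta$. Non-negative superharmonic functions on this strip whose values at $4i$ are at most $2M_y$ form a bounded set in $L^1_{loc}$. Averaging \eqref{eq:wv} over discs of radius $\delta/2$ therefore bounds $w$ from above on $\{\re z=\delta,\ |\im z|\le4\}$. Since $w(z)\le0$ for $|z|\ge3$, the claim follows from the maximum principle.

Put $\eta=e^{-c_1}/3$ and let $x\in[\delta,1]$. By the claim, $\|(S-x)Q\|\ge3\eta$ for every $Q\le P$ of trace $1$. Let $Q_x\le P$ be the spectral projection of $PHP$ in $P\M P$ for $[x-\eta,x+\eta]$. The operator $S-x$ has norm at most $2\eta$ on $Q_x\wedge\chi_{[0,\eta]}(|K|)$. So this projection has trace less than $1$, and $\tau(Q_x)\le1+n_K(\eta)$. Covering $[\delta,1]$ by such intervals gives $d(H-\delta,P)\le(1+1/\eta)(1+n_K(\eta))$.
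\end{proof}

\subsection{Existence of spectral subspaces}

\begin{theorem}\label{thm:macaev}
Let $\lambda\in\mathbb R$. Suppose that $K\in\K_\omega(\M,\tau)$, or that $K\in\K(\M,\tau)$ and $\lambda\notin\sigma_e(H)$. Then for every $\delta>0$ the operators
\[
P(T,\lambda)\chi_{[\lambda+\delta,\infty)}(H)\quad\text{and}\quad (I-P(T,\lambda))\chi_{(-\infty,\lambda-\delta]}(H)
\]
are in $\K(\M,\tau)$. In particular, $T$ has a nontrivial hyperinvariant subspace if $\sigma_e(H)$ has points on both sides of $\lambda$.
\end{theorem}

\begin{proof}
Write $P=P(T,\lambda)$, and let a dot denote the image in $\M/\K(\M,\tau)$. The projection $\dot P$ is invariant for the self-adjoint element $\dot T=\dot H$, so it commutes with $\dot H$. By continuous functional calculus, it suffices to prove
\begin{equation}\label{eq:calkin}
(\dot H-\lambda)\dot P\le0\le(\dot H-\lambda)(1-\dot P).
\end{equation}
This statement depends only on $T$. In the second case we can therefore move an operator of finite rank from $H$ to $K$ and assume that $\lambda\notin\sigma(H)$.

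Fix $\delta>0$ and put $\nu=\lambda-3\delta$. In the second case take $\delta$ so small that $\nu\notin\sigma(H)$. Choose finite projections $E_n\uparrow I$ that commute with $\chi_{(-\infty,\nu)}(H)$. Let $P_n\le E_n$ be given by Theorem \ref{thm:HS} for $E_nTE_n$ and $\nu$. Apply Proposition \ref{prop:uniform} to $(T,\nu,P_n)$ and to $(-T^*,-\nu,E_n-P_n)$. We obtain a constant $c$ such that, for all $n$,
\[
d(H-\nu-\delta,P_n)\le c,\qquad d(\nu-\delta-H,E_n-P_n)\le c .
\]
In an ultrapower put $\widetilde T=\pi((E_nTE_n))$, $\widetilde E=\pi((E_n))$ and $\widetilde P=\pi((P_n))$. By the first formula of Lemma \ref{lem:d} and \eqref{eq:ultra},
\begin{equation}\label{eq:cut}
d(\pi(H)-\nu-\delta,\widetilde P)\le c,\qquad d(\nu-\delta-\pi(H),\widetilde E-\widetilde P)\le c .
\end{equation}
The projection $\widetilde P$ is invariant for $\widetilde T$. The restriction of $\widetilde T$ to its range is $S=\widetilde P(\pi(H)+\pi(K))\widetilde P$. Since $\pi(K)$ is compact, \eqref{eq:cut} and Lemma \ref{lem:d} (ii) show that $(\re S-\nu-2\delta)_+$, computed in $\widetilde P\widetilde\M\widetilde P$, has finite rank. By Theorem \ref{thm:codim} in that algebra,
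\[
F=\widetilde P-P(S,\lambda)
\]
is a finite projection. By Lemma \ref{lem:P} (i), $P(S,\lambda)\le P(\widetilde T,\lambda)$.

Let $G\le I-P$ be finite. Since $\tau(G(I-E_n)G)\to0$, we have $\pi(G)\le\widetilde E$. Lemma \ref{lem:descent} then gives $\pi(G)\le\widetilde E-\widetilde P+F$. By \eqref{eq:cut} and Lemma \ref{lem:d} (i),
\[
d(\nu-\delta-H,G)=d(\nu-\delta-\pi(H),\pi(G))\le c+\tilde\tau(F).
\]
Thus $d(\lambda-4\delta-H,I-P)<\infty$ by Lemma \ref{lem:d} (iii).

The same argument applied to $-T^*$ and $-\lambda$ gives
\[
d(H-\lambda-4\delta,\,I-P(-T^*,-\lambda))<\infty
\]
for all small $\delta$. By Lemma \ref{lem:P} (iii), $d(H-\lambda-4\delta,P)<\infty$. Letting $\delta\to0$ proves \eqref{eq:calkin}.

If $\sigma_e(H)$ has points on both sides of $\lambda$, then for small $\delta$ neither spectral projection in the statement is compact. Hence $P\ne0,I$.
\end{proof}

\begin{example}
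Let $\N$ be a type $\mathrm{II}_1$ factor and $\M=\B(\ell^2(\mathbb Z))\otimes\N$. Let $U$ be the bilateral shift, and let $V_n\in\N$ satisfy $\|V_n\|=O((\log|n|)^{-1-\epsilon})$ for some $\epsilon>0$. Then $\bigoplus_nV_n$ is in the Macaev ideal. So $T=(U+U^*)\otimes I+\bigoplus_nV_n$ has the distinct hyperinvariant subspaces $\Hi(T,\lambda)$, $-2<\lambda<2$. This holds even if no $V_n$ has a nontrivial invariant projection in $\N$.
\end{example}

\section{Operators without Invariant Projections in Type $\mathrm{II}_\infty$ Factors}

From now on $\M$ is a type $\mathrm{II}_\infty$ factor with separable predual, and $\tau$ is a faithful normal semifinite trace on $\M$.

\subsection{Joining nilpotent matrices}

A \emph{block} is a cyclic nilpotent operator $t$ on a nonzero finite dimensional Hilbert space. Its invariant subspaces are the spaces $\ran t^j$. We write $\mathcal I(t)$ for the closed unit ball of $t^2\mathbb C[t]$. In the next proof, the commuting pair $x,y$ and the passage from it to a single block come from \cite{Claude}; see \cite[Lemma 2.4]{Badea}.

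\begin{lemma}\label{lem:join}
Let $t$ be a block on $\X$, and let $u$ be a nilpotent operator on a finite dimensional space $\Y$, possibly $\Y=0$. There is a finite dimensional space $\mathcal Z$ such that $\X'=\X\oplus\Y\oplus\mathcal Z\oplus\X$ has dimension at least $4\dim\X$ and, for each $\epsilon>0$, carries a block $s$ with the following properties.
\begin{enumerate}
\item[(i)] $\|s-t\oplus u\oplus0\oplus t\|\le\epsilon$.
\item[(ii)] For all $a_-,a_+\in\mathcal I(t)$, the operator $a_-\oplus0\oplus0\oplus a_+$ is within $\epsilon$ of $\mathcal I(s)$.
\item[(iii)] For each $\kappa>0$ there is an $\eta>0$ such that, if $0\le q\le I$ on $\X'$ and $\|(I-q)aq\|\le\eta$ for all $a\in\mathcal I(s)$, then
\[
\min\{\|q_-\|,\|I-q_+\|\}\le\kappa .
\]
Here $q_-$ and $q_+$ are the compressions of $q$ to the first and last summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim\X$ and fix an even $m\ge\max\{2d,\dim\Y\}$. Consider the $m$-dimensional spaces
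\[
\mathcal V_0=\X\oplus\mathbb C^{m-d},\quad\mathcal V_1=\Y\oplus\mathbb C^{m-\dim\Y},\quad\mathcal V_m=\mathbb C^{m-d}\oplus\X,
\]
and $\mathcal V_j=\mathbb C^m$ for $1<j<m$. Let $\X'=\bigoplus_{j=0}^m\mathcal V_j$, and let $\mathcal Z$ be the sum of all the added spaces. On each $\mathcal V_j$ choose an orthonormal basis, respecting the displayed order of the summands, in which $t\oplus u\oplus0\oplus t$ is strictly lower triangular. Given $\delta>0$, replace the zero entries of the first subdiagonal by $\delta$. This yields blocks $x_j$ on $\mathcal V_j$. The range of $x_0^d$ is orthogonal to the first copy of $\X$, and $x_m^d$ vanishes on the last copy.

All the $x_j$ are similar. Choose invertible maps $\sigma_j:\mathcal V_j\to\mathcal V_{j+1}$, $j<m$, with $\sigma_jx_j=x_{j+1}\sigma_j$ and $\|\sigma_j\|\le\delta$, and put $\sigma_m=0$. List $0$ and the $m$-th roots of unity as $\zeta_0,\dots,\zeta_m$, with $\zeta_0=-1$, $\zeta_1=0$ and $\zeta_m=1$. Define commuting operators on $\X'$ by
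\[
xv=x_jv,\qquad yv=\zeta_jx_jv+\sigma_jv\qquad(v\in\mathcal V_j).
\]
On $\mathcal V_j$ we have $y-\zeta_jx=\sigma_j$. Since $x^m=0$, it follows that
\[
y^{m+1}=y(y^m-x^m)=\prod_{j=0}^m(y-\zeta_jx)=0 .
\]
It also follows that a cyclic vector $g$ of $x_0$ is cyclic for $\mathbb C[x,y]$. By counting dimensions, the vectors $x^iy^jg$ with $0\le i<m$, $0\le j\le m$ form a basis of $\X'$. Let $r$ send $x^{m-1}y^jg$ to $y^{j+1}g$ and the other basis vectors to $0$. Put $s=x+\gamma r$, where $\gamma>0$ and $\|\gamma r\|\le\delta$. If the basis is ordered by $i+mj$, then $s$ is a weighted shift with nonzero weights. So $s$ is a block, and $s^m=\gamma y$.

As $\delta\to0$, we have $s\to t\oplus u\oplus0\oplus t$ and $y\to(-t)\oplus0\oplus0\oplus t$. This gives (i). For (ii), write $a_\pm=t^2p_\pm(t)$, with $p_\pm$ in a fixed bounded set of polynomials of degree less than $d$. The operator
\[
a=\tfrac12y(y-s)p_-(s)+\tfrac12y(y+s)p_+(s)
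\]
lies in $s^2\mathbb C[s]$ and tends to $a_-\oplus0\oplus0\oplus a_+$, uniformly in $a_\pm$. Dividing by $\max\{1,\|a\|\}$ gives (ii).

Now fix $\delta$. By compactness, (iii) reduces to the following assertion: if $(I-q)s^2\mathbb C[s]q=0$ and $q_-\ne0$, then $q_+=I$. Put $k=md$, so that $s^k=\gamma^dy^d$. The range of $s^k$ is orthogonal to the first copy of $\X$, and the last copy of $\X$ lies in $\ker s^k$. Since $q_-\ne0$, some $v\in\ran q$ is not in $\ran s^k$. As $\dim\X'=m(m+1)\ge2k+1$, we get
\[
s^2\mathbb C[s]v\supseteq\ran s^{k+1}\supseteq\ker s^k .
\]
So $I-q$ vanishes on the last copy of $\X$.
\end{proof}

\subsection{The limit operator}

By a theorem of Popa \cite{Popa}, every type $\mathrm{II}_1$ factor $\N$ with separable predual has a hyperfinite subfactor with a Cartan subalgebra that is maximal abelian in $\N$. By the uniqueness of this Cartan subalgebra \cite{CFW}, $\N$ contains mutually commuting unital copies $\mathcal C_1,\mathcal C_2,\dots$ of $M_2(\mathbb C)$ whose diagonals generate a maximal abelian subalgebra of $\N$.

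\begin{proposition}\label{prop:tower}
Let $\psi$ be a gauge. Let $J_n$ be nilpotent operators on finite dimensional spaces $\Y_n$, with $\|\re J_n\|\le1$ and $\|\im J_n\|\to0$. Then there are an infinite set $\mathbb S\subseteq\mathbb N$, $*$-homomorphisms $\rho_n:\B(\Y_n)\to\M$ $(n\in\mathbb S)$ with mutually orthogonal ranges and $\tau\circ\rho_n=2^{-n}\operatorname{Tr}$, and an operator $T\in\M$ without nontrivial invariant projections, such that
\[
\mu\Big(T-\sum_{n\in\mathbb S}\rho_n(J_n)\Big)\le\psi .
\]
\end{proposition}

\begin{proof}
\emph{Choice of the blocks.} Begin with $\X_0=\mathbb C$, $t_0=0$ and $1\in\mathbb S$. At step $n\ge1$, apply Lemma \ref{lem:join} to $t_{n-1}$, with $u=J_n$ if $n\in\mathbb S$ and with $\Y=0$ otherwise. This gives a space $\X_n$ and, once $\epsilon_n$ is chosen, a block $t_n$. Put $r_n=2^{-n}\dim\X_n$, and note that $r_n\ge2r_{n-1}$. We require
\[
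\epsilon_n\le2^{-n}\psi(r_1+\dots+r_n).
\]
After step $n$ we impose the following conditions on the later steps.

First, let $\eta_n$ be given by Lemma \ref{lem:join} (iii) for $t_n$ and $\kappa=1/n$. We require $\sum_{k>n}\epsilon_k\le\eta_n$.

Second, suppose that $n\in\mathbb S$. By the Stone-Weierstrass theorem, a polynomial vanishing at $0$ can be approximated uniformly on $[-1,1]$ by multiples of $z^{\dim\X_n}$, and these annihilate $t_n$. So there is a finite set $\mathcal P_n$ of polynomials $p$, with $p(0)=0$ and $|p|\le1/n$ on $[-1,1]$, such that each element of $\mathcal I(t_n)$ is within $1/n$ of some $p(t_n)$. Choose $\delta_n>0$ so that
\[
\|p(Y)-p(Y')\|\le1/n\quad\text{if }p\in\mathcal P_n,\ \|Y'\|\le\|t_n\|+1,\ \|Y-Y'\|\le2\delta_n .
\]
We require $\sum_{k>n}\epsilon_k\le\delta_n$. We take the next element of $\mathbb S$ so large that $\|\im J_k\|\le\delta_n$ from that element on. All these requirements can be met recursively.

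\emph{Definition of $T$.} Choose projections $E_n\uparrow I$ in $\M$ with $\tau(E_n)=r_n$ for $n\ge0$. Take $\mathcal C_1,\mathcal C_2,\dots$ as above in $\N_0=E_0\M E_0$. Let $\N_n$ be the relative commutant of $\mathcal C_1,\dots,\mathcal C_n$ in $\N_0$, so that $\N_{n-1}=\mathcal C_n\otimes\N_n$. The diagonals of the $\mathcal C_k$, $k>n$, generate a maximal abelian subalgebra $\mathcal A_n=L^\infty(\Omega_n)$ of $\N_n$, where $\Omega_n=\prod_{k>n}\{-,+\}$ carries the uniform product measure. Put $\M_n=\B(\X_n)\otimes\N_n$. Then
\[
\M_{n-1}=\B(\X_{n-1}\oplus\X_{n-1})\otimes\N_n
\]
is the corner of $\M_n$ given by the first and last summands of $\X_n$. Its relative trace is $r_{n-1}/r_n$. So we can identify $\M_n$ with $E_n\M E_n$, compatibly for all $n$.

Let $T_n=t_n\otimes I\in\M_n$. For $n\in\mathbb S$ let $\rho_n(b)=(0\oplus b\oplus0\oplus0)\otimes I$ and $X_n=\rho_n(J_n)$. For $n\notin\mathbb S$ let $X_n=0$. Then $X_n$ is supported on $E_n-E_{n-1}$, and $\|T_n-T_{n-1}-X_n\|\le\epsilon_n$. Define
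\[
T=\sum_nX_n+\sum_n(T_n-T_{n-1}-X_n).
\]
The required bound on singular numbers follows from Lemma \ref{lem:sum}.

\emph{Approximate invariance.} Let $P\in\M$ be invariant for $T$. If $N\in\mathbb S$, then $T$ is within $2\delta_N$ of the orthogonal sum of $T_N$ and the self-adjoint contraction $\sum_{k>N}\re X_k$. Hence $\|p(T)-p(T_N)\|\le2/N$ for $p\in\mathcal P_N$, and
\begin{equation}\label{eq:levelN}
\|(I-P)(a\otimes I)P\|\le3/N\qquad\text{for }a\in\mathcal I(t_N).
\end{equation}

Fix $n\ge1$ and $a\in\mathcal I(t_n)$. Let $f\in\mathcal A_n$ be a $\pm1$-valued function of the coordinates $n+1,\dots,N$. We claim that $a\otimes f$ is within $\epsilon_{n+1}+\dots+\epsilon_N$ of $\mathcal I(t_N)\otimes I$. This is clear for $N=n$. For $N>n$, let $f_\pm$ be obtained from $f$ by fixing the $N$-th coordinate. Then $a\otimes f_\pm=b_\pm\otimes I$ with $b_\pm\in\B(\X_{N-1})$, and $a\otimes f=(b_-\oplus0\oplus0\oplus b_+)\otimes I$. The claim follows by induction from Lemma \ref{lem:join} (ii).

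With \eqref{eq:levelN}, the claim gives, for $N\in\mathbb S$ and $N>n$,
\[
\|(I\otimes f)(E_n-E_nPE_n)(I\otimes f)\,(a\otimes I)\,E_nPE_n\|\le\eta_n+3/N .
\]
Average over all such $f$ and let $N\to\infty$. The averages of $(I\otimes f)Y(I\otimes f)$ converge strongly to $\mathcal E_n(Y)$, where $\mathcal E_n$ is the trace preserving conditional expectation of $\M_n$ onto
\[
(I\otimes\mathcal A_n)'\cap\M_n=\B(\X_n)\otimes\mathcal A_n=L^\infty(\Omega_n,\B(\X_n)).
\]
Put $Q_n=\mathcal E_n(E_nPE_n)$. Applying $\mathcal E_n$ to the limiting inequality, we obtain
\[
\|(E_n-Q_n)(a\otimes I)Q_n\|\le\eta_n .
\]
Let $a$ run through a countable dense subset of $\mathcal I(t_n)$. By the choice of $\eta_n$,
\begin{equation}\label{eq:dich}
\min\{\|Q_n(\omega)_-\|,\|I-Q_n(\omega)_+\|\}\le1/n\qquad\text{for a.e. }\omega\in\Omega_n .
\end{equation}

\emph{Triviality of $P$.} The range of $\mathcal E_{n-1}$ consists of the two end diagonal blocks of the range of $\mathcal E_n$. Therefore
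\begin{equation}\label{eq:compat}
Q_{n-1}(\pm,\omega)=Q_n(\omega)_\pm\qquad\text{for a.e. }\omega\in\Omega_n .
\end{equation}
Fix $m$. For $\omega\in\Omega_m$ and $n>m$, let $\omega^{n,\pm}$ be $\omega$ with its $n$-th coordinate set equal to $\pm$. By \eqref{eq:compat}, $Q_m(\omega^{n,\pm})$ is a compression of $Q_n((\omega_k)_{k>n})_\pm$. So \eqref{eq:dich} gives
\[
\min\{\|Q_m(\omega^{n,-})\|,\|I-Q_m(\omega^{n,+})\|\}\le1/n\qquad\text{a.e.}
\]
The function $Q_m$ is an $L^2$-limit of functions of finitely many coordinates. Hence $Q_m(\omega^{n,\pm})\to Q_m(\omega)$ in measure as $n\to\infty$. It follows that $Q_m(\omega)=\chi_m(\omega)I$, where $\chi_m$ takes the values $0$ and $1$.

By \eqref{eq:compat}, $\chi_m(\omega)=\chi_n((\omega_k)_{k>n})$ for all $n>m$. By Kolmogorov's zero-one law, all the $\chi_m$ are equal to the same constant. If it is $0$, then $\tau(E_mPE_m)=0$ for all $m$, so $P=0$. If it is $1$, then in the same way $P=I$.
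\end{proof}

\section{Perturbations beyond the Macaev Ideal}

Let $\M$ and $\tau$ be as in section 5. An operator is \emph{diagonal} if it has the form $\sum_i\lambda_ip_i$, where the $p_i$ are orthogonal projections in $\M$ with sum $I$.

\subsection{Diagonal operators and nilpotent matrices}

The first lemma is Kuroda's argument \cite{Kuroda,LSS}, with a bound on each singular number.

\begin{lemma}\label{lem:kuroda}
Let $H\in\M$ be a self-adjoint contraction, and let $\psi$ be a gauge with $\sup_tt\psi(t)=\infty$. There is a diagonal self-adjoint contraction $D$ such that $H-D$ is compact and $\mu(H-D)\le\psi$.
\end{lemma}

\begin{proof}
Take nonzero finite projections $G_j\uparrow I$. Starting from $H_0=H$ and $F_0=0$, we construct self-adjoint contractions $H_j$ that commute with finite projections $F_j\ge G_j$. Divide $[-1,1]$ into $m$ equal intervals with midpoints $\lambda_i$. Let $Q_i$ be the corresponding spectral projections of the restriction of $H_{j-1}$ to $I-F_{j-1}$. Put
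\[
P_i=R(Q_iG_j),\qquad F_j=F_{j-1}+\sum_iP_i,
\]
\[
H_j=H_{j-1}F_{j-1}+\sum_i\lambda_iP_i+(I-F_j)H_{j-1}(I-F_j).
\]
The difference $H_j-H_{j-1}$ commutes with each $Q_i$. It has norm at most $2/m$ and rank at most $r_j=2m\tau(G_j)$. Since $t\psi(t)$ is unbounded, we can choose $m$ so that $2/m\le2^{-j}\psi(r_1+\dots+r_j)$. The limit $D=\lim_jH_j$ is diagonal, and Lemma \ref{lem:sum} applies.
\end{proof}

\begin{lemma}\label{lem:match}
Let $D,D'$ be diagonal self-adjoint contractions with essential spectrum $[-1,1]$, and let $\psi$ be a gauge. There is a unitary $U\in\M$ with $\mu(UD'U^*-D)\le\psi$.
\end{lemma}

\begin{proof}
Write $D=\sum\lambda_ip_i$ and $D'=\sum\lambda_i'p_i'$ with finite projections $p_i,p_i'$. We construct two orthogonal sequences $(q_j)$, $(q_j')$, whose terms are finite sums of subprojections of the $p_i$ and of the $p_i'$ respectively. For $j=2i-1$, let
\[
q_j=p_i(I-q_1-\dots-q_{j-1}),\quad r_j=\tau(q_j),\quad\epsilon_j=2^{-j}\psi(r_1+\dots+r_j).
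\]
The projections $p_k'$ with $|\lambda_k'-\lambda_i|\le\epsilon_j$ have infinite total trace. From their unused parts we can therefore form a projection $q_j'$ of trace $r_j$. For $j=2i$, exchange the roles of $D$ and $D'$. Then $\sum q_j=\sum q_j'=I$. A unitary $U$ with $Uq_j'U^*=q_j$ satisfies $\|(UD'U^*-D)q_j\|\le\epsilon_j$. Apply Lemma \ref{lem:sum}.
\end{proof}

The next lemma is a form of the classical unboundedness of triangular truncation outside the Macaev ideal (see \cite{GK}).

\begin{lemma}\label{lem:nilp}
Let $\beta_1\ge\beta_2\ge\dots>0$ with $\sum_j\beta_j/j=\infty$, and let $\theta\in[-1,1]$. There is a nilpotent matrix $J$ such that $\|\re J\|\le1$, $\theta$ is an eigenvalue of $\re J$, and $s_j(\im J)\le\beta_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $n=2k+1$, and let $B$ be the $n\times n$ matrix
\[
B_{pq}=\frac{2i}{n}\sum_{j=1}^k\beta_{2j}\sin\frac{2\pi j(p-q)}{n}.
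\]
It is a self-adjoint circulant with zero diagonal and eigenvalues $0,\pm\beta_2,\dots,\pm\beta_{2k}$. Let $J_0$ be the strictly lower triangular part of $2iB$. Then $\im J_0=B$. For $\xi=n^{-1/2}(1,\dots,1)$, the identity $\sum_{l=1}^{n-1}(n-l)\sin(2\pi jl/n)=\frac n2\cot(\pi j/n)$ gives
\[
\langle J_0\xi,\xi\rangle=-\frac2n\sum_{j=1}^k\beta_{2j}\cot\frac{\pi j}{n}.
\]
By Fatou's lemma this tends to $-\infty$ as $n\to\infty$. So $\|\re J_0\|\ge1$ for large $n$. Take $J=\pm\theta J_0/\|\re J_0\|$ with the appropriate sign.
\end{proof}

\subsection{Converse of the Macaev theorem}

\begin{theorem}\label{thm:converse}
Let $H\in\M$ be self-adjoint with $\sigma(H)=\sigma_e(H)=[a,b]$, $a<b$. Let $\phi$ be a gauge with $\int_1^\infty\phi(t)\,dt/t=\infty$. Then there is a $K\in\M$ with $\mu(K)\le\phi$ such that $H+K$ has no nontrivial invariant projection in $\M$.
\end{theorem}

\begin{proof}
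We may assume that $[a,b]=[-1,1]$. Put $\psi(t)=\phi(4t)/4$. Then $t\psi(t)$ is unbounded, and $\sum_j\psi(r+j)/j=\infty$ for every $r\ge0$.

Go through the pairs of integers $(n,l)$ with $n\ge1$ and $|l|\le n$, one at a time. For each pair let $J_{n,l}$ be given by Lemma \ref{lem:nilp} with $\theta=l/n$ and $\beta_j=\psi(r+j)/n$, where $r$ is the total size of the matrices chosen earlier. Put
\[
J_n=\bigoplus_{|l|\le n}J_{n,l}\otimes I_{2^n}.
\]
Then $\|\re J_n\|\le1$ and $\|\im J_n\|\to0$. Let $T$ and $X=\sum_{n\in\mathbb S}\rho_n(J_n)$ be given by Proposition \ref{prop:tower}.

In $X$, each rank one projection on the space of $J_{n,l}$ has become a projection of trace $1$. The singular numbers of the matrices $\im J_{n,l}$, listed one matrix after another, are dominated termwise by $\psi(1),\psi(2),\dots$. Hence $\mu(\im X)\le\psi$. Also $\re X$ is a diagonal contraction with essential spectrum $[-1,1]$.

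Let $D$ be given by Lemma \ref{lem:kuroda}; then $\sigma_e(D)=[-1,1]$. By Lemma \ref{lem:match}, after conjugating $T$ and $X$ by a unitary in $\M$, we have $\mu(\re X-D)\le\psi$. Now
\[
K=T-H=(T-X)+i\im X+(\re X-D)+(D-H)
\]
satisfies $\mu_t(K)\le4\psi(t/4)=\phi(t)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H\in\M$ be a non-scalar self-adjoint operator with $\sigma(H)=\sigma_e(H)$, and let $\mathcal J$ be a proper two-sided ideal of $\M$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $K\in\mathcal J$, $H+K$ has a nontrivial hyperinvariant subspace.
\item[(ii)] For every $K\in\mathcal J$, $H+K$ has a nontrivial invariant projection in $\M$.
\item[(iii)] $\mathcal J\subseteq\K_\omega(\M,\tau)$, or $\sigma(H)$ is disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Every proper ideal of $\M$ lies in $\K(\M,\tau)$, so (iii)$\Rightarrow$(i) follows from Theorem \ref{thm:macaev}. A hyperinvariant subspace reduces $\M'$, which gives (i)$\Rightarrow$(ii).

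Suppose that (iii) fails. Take $K_0\in\mathcal J\setminus\K_\omega(\M,\tau)$, and let $K$ be given by Theorem \ref{thm:converse} for $\phi(t)=\mu_t(K_0)$. It remains to check that $K\in\mathcal J$. Let $p_j=\chi_{(2^{-j-1},2^{-j}]}(|K|)$, $j\in\mathbb Z$. Since $n_K\le n_{K_0}$, we can choose successively orthogonal projections $q_j\le\chi_{(2^{-j-1},\infty)}(|K_0|)$ that commute with $|K_0|$ and satisfy $\tau(q_j)=\tau(p_j)$. A partial isometry $W$ carrying each $p_j$ onto $q_j$ gives $|K|\le2W^*|K_0|W$. Two-sided ideals of a von Neumann algebra are hereditary, so $K\in\mathcal J$. Thus (ii) fails.
\end{proof}

\subsection{An example}

In Theorem \ref{thm:macaev}, the self-adjoint operator cannot be replaced by a normal one, even for trace class perturbations.

\begin{example}\label{ex:normal}
There are a diagonal operator $N\in\M$ with $\sigma_e(N)=[-1,1]$ and a $K\in\M\cap L^1(\M,\tau)$ such that $N+K$ has no nontrivial invariant projection in $\M$.
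\end{example}

\begin{proof}
Let $f_n(z)=c_n^{-1}\sum z^k/k$, where $k$ runs over the odd integers in $[1,n]$ and $c_n$ is chosen so that $f_n(1)=1$. On the unit circle, $|f_n|\le1$ and $\re f_n$ takes every value in $[-1,1]$. Also $\im f_n\to0$ uniformly, because $c_n\to\infty$ and the sums $\sum\sin(k\theta)/k$ are uniformly bounded.

Let $U_n$ and $S_n$ be the cyclic shift and the nilpotent shift on $\mathbb C^{l_n}$. Take $l_n$ so large that each subinterval of $[-1,1]$ of length $1/n$ contains the real parts of at least $2^n$ eigenvalues of $f_n(U_n)$. The nilpotent matrix $J_n=f_n(S_n)$ is a Toeplitz matrix with symbol $f_n$. So $\|J_n\|\le1$ and $\|\im J_n\|\to0$.

Apply Proposition \ref{prop:tower} with $\psi(t)=e^{-t}$, and put $N=\sum_{n\in\mathbb S}\rho_n(f_n(U_n))$. This operator is diagonal and has essential spectrum $[-1,1]$. The matrix $J_n-f_n(U_n)$ has rank at most $n$ and norm at most $2$. Therefore $K=T-N$ satisfies $\|K\|_1\le1+\sum_n2n\,2^{-n}<\infty$.
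\end{proof}

\end{document}
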